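\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title[Quotients of polyhedral Banach spaces]
{A short proof of Gasparis's theorem on quotients of polyhedral Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polyhedral space, \(c_0\)-saturated space, upper \(p\)-estimate, quotient map, interpolation}
\subjclass[2020]{Primary: 46B03. Secondary: 46B20, 46B70.}
\begin{abstract}
Gasparis proved that every Banach space with a shrinking unconditional basis and an upper
\(p\)-estimate, \(p>1\), is a quotient of an isomorphically polyhedral space with an unconditional
basis. We give a short and elementary proof. The space is obtained by interpolation inside \(c_0\)
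and is polyhedral in its natural norm. The quotient map recovers a vector from its binary digits.
\end{abstract}
\maketitle

\section{Introduction}
A Banach space is {\em polyhedral} if all finite-dimensional sections of its unit ball are
polytopes \cite{k}, and {\em isomorphically polyhedral} if some equivalent norm has this property.
By a theorem of Fonf \cite{f}, infinite-dimensional spaces of this kind are {\em \(c_0\)-saturated}:
\(c_0\) embeds into each of their infinite-dimensional closed subspaces.

Their quotients can nevertheless be reflexive. Answering a question of Rosenthal, Gasparis \cite{g1}
realized each \(\ell_p\), \(1<p<\infty\), as a quotient of an isomorphically polyhedral space with an
unconditional basis. In \cite[Theorem 1.1]{g2} he extended this to all spaces with a shrinking
unconditional basis and a non-trivial upper estimate. This note gives a simpler proof of the latter
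theorem, in the following form.
\begin{Thm} \label{main}
Suppose that the Banach space \(Z\) has an unconditional basis with an upper \(p\)-estimate, where
\(p>1\). Then \(Z\) is isomorphic to a quotient of a polyhedral Banach space with a
\(1\)-unconditional basis.
\end{Thm}
The basis of \(Z\) is automatically shrinking, so the hypothesis is equivalent to that of \cite{g2}.

The space in \cite{g2} is defined by a norming set of measures, subject to a boundedness condition
and to a Schreier-type admissibility condition. Its polyhedral renorming rests on theorems of Elton
and Fonf, and the quotient map is estimated by decomposing measures into admissible pieces.
We describe the unit ball directly and use no norming set, admissibility or polyhedral renorming
theorem. In Section \ref{S1} we associate a polyhedral space with an arbitrary family of finite sets
containing the singletons. In Section \ref{S2} we take for this family the sets of binary digits of
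vectors in the unit ball of \(Z\). The quotient map is then onto by construction, and a random
covering shows that it is bounded.

Several ingredients come from earlier work. Leung \cite{l} used the convex solid hull of
\(\{0,1\}\)-valued lifts of vectors to construct a \(c_0\)-saturated space with an unconditional basis
and a quotient isomorphic to \(\ell_2\). Our Lemma \ref{L3} is a relative of an estimate for
\(\ell_2\) in \cite[Section 2]{l}. Such lifts are also used in \cite{g1,g2}, as is the splitting of a
vector according to the size of its coordinates. These three papers code a scalar by the length of an
interval rather than by its digits. The norm in Section \ref{S1} is the \(c_0\)-sum version of the
construction of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{dfjp}. Argyros and Felouzis \cite{af}
and Argyros and Raikoftsalis \cite{ar} combined that construction with thin sets to obtain
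\(c_0\)-saturated spaces with reflexive quotients; \cite{ar} covers all separable reflexive quotients,
without asserting polyhedrality or an unconditional basis. The link between polyhedrality and norms
that are attained on finitely many coordinates appears in \cite[Theorem 3]{l2}. Finally, the random
choice in Lemma \ref{L3} is the usual randomized rounding of a fractional cover; see
\cite[Chapter 14]{v}. None of the results of these works is needed below.

\section{Preliminaries}
Scalars are real, \(\mathbb{N}=\{1,2,\dots\}\), and \(B_X\) is the closed unit ball of \(X\).
Vectors in a space with an unconditional basis are ordered coordinatewise. The basis is
{\em \(1\)-unconditional} if \(|x|\leq|y|\) implies \(\|x\|\leq\|y\|\). It has an {\em upper
\(p\)-estimate} with constant \(C\) if
\[\Bigl\|\sum_{i=1}^m u_i\Bigr\| \leq C\Bigl(\sum_{i=1}^m\|u_i\|^p\Bigr)^{1/p}\]
whenever \(u_1,\dots,u_m\) have finite, pairwise disjoint supports. Every unconditional basis is
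\(1\)-unconditional for an equivalent norm, and passing to this norm affects only the value of \(C\).

For a countable set \(\Gamma\), we write \(c_{00}(\Gamma)\) for the finitely supported members of
\(c_0(\Gamma)\), \((e_\gamma)_{\gamma\in\Gamma}\) for the unit vectors, and \(\chi_A\) for the
indicator function of \(A\subset\Gamma\). If \(F\subset\Gamma\) is finite, \(\mathbb{R}^F\) is
identified with the functions vanishing off \(F\). A subset of \(c_0(\Gamma)\) is {\em solid} if it is
stable under multiplication by every function \(\Gamma\to[-1,1]\). Clearly sums, scalar multiples and
convex hulls of solid sets are solid.

A {\em polytope} is the convex hull of a finite set, so a sum of two polytopes is a polytope.
We use two textbook facts. First, the polytopes in a finite-dimensional space are exactly the bounded
intersections of finitely many closed half-spaces. In particular, finite intersections and linear
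sections of polytopes are polytopes. Second, a bounded operator \(Q\colon X\to Z\) between Banach
spaces is onto if \(B_Z\) lies in the closure of \(Q(B_X)\).

\section{The main construction} \label{S1}
Let \(\Gamma\) be a countably infinite set and \(\mathcal{A}\) any family of finite subsets of
\(\Gamma\) that contains the singletons.

{\bf Notation}. Put \(B=B_{c_0(\Gamma)}\) and
\begin{align*}
W&=\operatorname{conv}\{x\in c_{00}(\Gamma):\ |x|\leq\chi_A \text{ for some } A\in\mathcal{A}\},\\
U_k&=kW+2^{-k}B,\qquad k\in\mathbb{N}.
\end{align*}
The set \(U_k\) is convex and solid, and \(2^{-k}B\subset U_k\subset(k+1)B\). Hence its Minkowski
functional \(\|\cdot\|_k\) is an equivalent norm on \(c_0(\Gamma)\), and \(|x|\leq|y|\) implies
\(\|x\|_k\leq\|y\|_k\).
\begin{Def}
Let \(X_{\mathcal{A}}=\{x\in c_0(\Gamma):\ \lim_k\|x\|_k=0\}\), with the norm
\(\|x\|=\max_k\|x\|_k\).
\end{Def}
\begin{Lem} \label{L1}
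\(X_{\mathcal{A}}\) is a Banach space, its unit ball contains \(W\), and \((e_\gamma)\) is a
\(1\)-unconditional basis for it.
\end{Lem}
\begin{proof}
\(X_{\mathcal{A}}\) is isometric to the closed subspace of constant sequences in the \(c_0\)-sum of the
Banach spaces \((c_0(\Gamma),\|\cdot\|_k)\). For \(w\in W\) we have \(\|w\|_k\leq1/k\), so
\(W\subset B_{X_{\mathcal{A}}}\); in particular \(e_\gamma\in X_{\mathcal{A}}\).
Let \(x\in X_{\mathcal{A}}\) and let finite sets \(F\) increase to \(\Gamma\). For each \(k\), the
quantity \(\|x-\chi_Fx\|_k\) tends to \(0\) and is at most \(\|x\|_k\). As \(\|x\|_k\to0\), it follows
that \(\|x-\chi_Fx\|\to0\). Thus \((e_\gamma)\) is a basis, and it is \(1\)-unconditional because it
is so for each \(\|\cdot\|_k\).
\end{proof}
The reason for polyhedrality is that \(\|\cdot\|_k\) ignores small coordinates.
\begin{Prop} \label{P1}
\(X_{\mathcal{A}}\) is polyhedral.
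\end{Prop}
\begin{proof}
Let \(F\subset\Gamma\) be finite. By solidity,
\begin{equation} \label{E1}
U_k\cap\mathbb{R}^F=\chi_FU_k=k\,\chi_FW+2^{-k}[-1,1]^F.
\end{equation}
Here \(\chi_FW\) is the convex hull of the finitely many cubes \([-1,1]^{A\cap F}\),
\(A\in\mathcal{A}\). So the set \eqref{E1} is a polytope and, being closed, it is the unit ball of
\((\mathbb{R}^F,\|\cdot\|_k)\). Formula \eqref{E1} also shows that a member of \(U_k\cap\mathbb{R}^F\)
stays in \(U_k\) when we add to it a member of \(2^{-k}B\) that vanishes on \(F\). By homogeneity,
\begin{equation} \label{E2}
\|x\|_k\leq\max\bigl\{\|\chi_Fx\|_k,\ 2^k\|x-\chi_Fx\|_\infty\bigr\},\qquad x\in c_0(\Gamma).
\end{equation}

Now let \(E\) be a finite-dimensional subspace of \(X_{\mathcal{A}}\). Since \(B_E\) lies in the convex
hull of finitely many vectors of \(X_{\mathcal{A}}\), we can choose first \(K\in\mathbb{N}\) and then a
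finite set \(F\) such that every \(x\in B_E\) satisfies
\[\|x\|_k<1 \ \text{ for all } k>K,\qquad \|x-\chi_Fx\|_\infty<2^{-K}.\]
If \(x\in E\) and \(\|x\|=1\), then \(\|x\|_k=1\) for some \(k\leq K\), and \eqref{E2} forces
\(\|\chi_Fx\|_k\geq1\). As \(\|\chi_Fx\|\leq\|x\|\), we conclude that
\[\|x\|=\max_{k\leq K}\|\chi_Fx\|_k,\qquad x\in E.\]
Thus \(E\) embeds isometrically into \((\mathbb{R}^F,\max_{k\leq K}\|\cdot\|_k)\), whose unit ball is an
intersection of \(K\) polytopes. Hence \(B_E\) is a polytope.
\end{proof}

\section{\(Z\) is isomorphic to a quotient of \(X_{\mathcal{A}}\)} \label{S2}
Let \(Z\) be as in Theorem \ref{main}. We may suppose that its basis \((z_n)\) is normalized and
\(1\)-unconditional; let \(C\) be the constant of the upper \(p\)-estimate. Take
\(\Gamma=\mathbb{N}\times\mathbb{N}\), and define a positive linear map
\(Q\colon c_{00}(\Gamma)\to Z\) and a family \(\mathcal{A}\) by
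\[Qe_{(n,j)}=2^{-j}z_n,\qquad
\mathcal{A}=\{A\subset\Gamma \text{ finite}:\ \|Q\chi_A\|_Z\leq1\}.\]
This family contains the singletons, so Section \ref{S1} applies to it.
\begin{Thm} \label{T2}
\(Q\) extends to a bounded operator from \(X_{\mathcal{A}}\) onto \(Z\).
\end{Thm}
To prove this we estimate \(Q\) first on unions of members of \(\mathcal{A}\), and then on level sets of
members of \(W\).
\begin{Lem} \label{L2}
If \(R=A_1\cup\dots\cup A_m\) with all \(A_i\in\mathcal{A}\), then \(\|Q\chi_R\|_Z\leq2Cm^{1/p}\).
\end{Lem}
\begin{proof}
For each \(n\) such that \(R\) meets \(\{n\}\times\mathbb{N}\), let \(j(n)\) be the least \(j\) with
\((n,j)\in R\), and choose \(i(n)\) with \((n,j(n))\in A_{i(n)}\). The vectors
\[u_i=\sum_{n:\,i(n)=i}2^{-j(n)}z_n,\qquad i\leq m,\]
have disjoint supports, and they lie in \(B_Z\) because \(0\leq u_i\leq Q\chi_{A_i}\).
Since \(\sum_{j\geq j(n)}2^{-j}=2\cdot2^{-j(n)}\), we have \(0\leq Q\chi_R\leq2\sum_iu_i\).
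Now apply the upper \(p\)-estimate.
\end{proof}
\begin{Lem} \label{L3}
Let \(w\in W\) and \(m\in\mathbb{N}\). If \(|w|\geq1/m\) on a set \(D\subset\Gamma\), then
\(\|Q\chi_D\|_Z\leq4Cm^{1/p}\).
\end{Lem}
\begin{proof}
By the definition of \(W\), there is a finite convex combination with
\(|w|\leq\sum_s\lambda_s\chi_{A_s}\) and all \(A_s\in\mathcal{A}\). Draw \(m\) indices independently,
taking \(s\) with probability \(\lambda_s\), and let \(R\) be the union of the corresponding sets
\(A_s\). Each draw covers a given point of \(D\) with probability at least \(1/m\), so this point
belongs to \(R\) with probability at least \(1-(1-1/m)^m\geq1/2\). In other words,
\(\chi_D\leq2\,\mathbb{E}\chi_R\). The positivity of \(Q\), the triangle inequality and
Lemma \ref{L2} give
\[\|Q\chi_D\|_Z\leq2\,\mathbb{E}\|Q\chi_R\|_Z\leq4Cm^{1/p}.\qedhere\]
\end{proof}
\begin{proof}[Proof of Theorem \ref{T2}]
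Let \(x\in c_{00}(\Gamma)\) with \(\|x\|<1\). Then \(x\in U_k\) for all \(k\). Taking \(k=1\) we see that
\(\|x\|_\infty<2\), so the sets
\[D_k=\{\gamma:\ 2^{1-k}\leq|x(\gamma)|<2^{2-k}\},\qquad k\in\mathbb{N},\]
partition the support of \(x\). For each \(k\), choose \(w_k\in W\) with
\(\|x-kw_k\|_\infty\leq2^{-k}\). On \(D_k\) we have \(k|w_k|\geq2^{-k}\), so Lemma \ref{L3} applies
with \(m=k2^k\). Since \(|Qx|\leq Q|x|\leq\sum_k2^{2-k}Q\chi_{D_k}\), we obtain
\[\|Qx\|_Z\leq16C\sum_{k=1}^\infty2^{-k}(k2^k)^{1/p}.\]
The series converges because \(p>1\). As \(c_{00}(\Gamma)\) is dense in \(X_{\mathcal{A}}\), the map
\(Q\) extends to a bounded operator on \(X_{\mathcal{A}}\).

Next let \(z=\sum_na_nz_n\) be a finite sum with dyadic rational coefficients and \(\|z\|_Z<1\). Then
\(|a_n|<1\), so there are finite binary expansions \(|a_n|=\sum_{j\in J_n}2^{-j}\) with
\(J_n\subset\mathbb{N}\). The finite set \(A=\{(n,j):\,j\in J_n\}\) satisfies \(Q\chi_A=|z|\), and
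therefore belongs to \(\mathcal{A}\). Consequently
\[x=\sum_{(n,j)\in A}\operatorname{sign}(a_n)\,e_{(n,j)}\in W\subset B_{X_{\mathcal{A}}},
\qquad Qx=z.\]
Such vectors \(z\) are dense in \(B_Z\), so \(Q\) is onto.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
The space \(X_{\mathcal{A}}\) has a \(1\)-unconditional basis by Lemma \ref{L1} and is polyhedral by
Proposition \ref{P1}. By Theorem \ref{T2}, \(X_{\mathcal{A}}/\ker Q\) is isomorphic to \(Z\).
\end{proof}

\end{document}
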